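\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\D}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lr}[1]{\langle{#1}\rangle}

\title{A Carleman estimate for transversally strictly hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nishitani proved that a first-order system which is strictly hyperbolic across the manifold $\Sigma$ of its multiple characteristics is strongly hyperbolic, provided that the propagation cone is transversal to $\Sigma$ and a further symplectic condition holds. We give a short direct proof, based on one Carleman estimate with one weight and one multiplier. The proof does not use the further condition, and so confirms his expectation that transversality is enough.
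\end{abstract}

\section{Introduction}

This note concerns the Cauchy problem for $m\times m$ systems
\[
L(x,D)=D_t-\sum_{j=1}^dA_j(x)D_{x_j},\qquad D=-i\D ,
\]
where $x=(t,x_1,\dots,x_d)$ lies in a neighborhood $\Omega$ of the origin of $\RR^n$, $n=1+d$. The dual variable is $\xi=(\tau,\xi_1,\dots,\xi_d)$. Put $h(x,\xi)=\det L(x,\xi)$ and $\Sigma=\{h=0,\ dh=0\}\subset T^*\Omega\setminus0$. Our standing hypotheses are those of \cite{N3}.

\begin{ass}\label{ass:1}
The $A_j$ are $C^\infty$, and $\sum\xi_jA_j(x)$ is always diagonalizable with real eigenvalues.
\end{ass}

\begin{ass}\label{ass:2}
$\Sigma$ is a $C^\infty$ submanifold, along which $\dim\ker L$ is locally constant.
\end{ass}

In particular $h$ is real. Let $h(\rho)=0$ and $k=\dim\ker L(\rho)$. Diagonalize $L(\rho)$, with the kernel first. If $E_{11}$ is the upper left $k\times k$ block of a matrix $E$, then
\begin{equation}\label{eq:det}
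\det(L(\rho)+E)=c\det E_{11}+O(|E|^{k+1}),\qquad (L(\rho)+E)^{\rm co}=O(|E|^{k-1}).
\end{equation}
Here $c\neq0$, and $M^{\rm co}$ is the cofactor matrix, $M^{\rm co}M=(\det M)I$. The \emph{localization} of $L$ is $L_\rho(Y)=(L'(\rho)Y)_{11}$, $Y\in T_\rho(T^*\Omega)$. Thus $h_\rho=c\det L_\rho$ is the leading Taylor term of $h$ at $\rho$. It has degree $k$, and $h_\rho(\nu)\ne0$ for $\nu=\D/\D\tau$. So $\rho\in\Sigma$ exactly when $k\geq2$. Since $h$ vanishes to locally constant order along $\Sigma$, for $\rho\in\Sigma$ the polynomial $h_\rho$ is defined modulo $T_\rho\Sigma$ and depends continuously on $\rho$.

\begin{defi}
$L$ is \emph{transversally strictly hyperbolic} if $s\mapsto h_\rho(Y+s\nu)$ has $k$ distinct real roots whenever $\rho\in\Sigma$ and $Y\notin T_\rho\Sigma+\RR\nu$.
\end{defi}

Such systems have bounded symmetrizers, but in general no continuous one \cite{Me,MN}. Whether they are \emph{strongly hyperbolic}, that is, $C^\infty$ well-posed for every lower-order term, depends on the position of the propagation cone relative to $\Sigma$. The tangential (involutive) case was settled by M\'etivier and Nishitani \cite{MN} and is not considered here. The main theorem of \cite{N3} treats the transversal case under an additional condition. Its proof block diagonalizes the system, conjugates by a Fourier integral operator, and multiplies by the cofactor matrix. It then invokes a reduction to a larger second-order system and an earlier construction of parametrices with finite propagation speed.

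We prove this theorem, without the additional condition, by an estimate for $L$ itself. In Section \ref{sec:cone} we state the result (Theorem \ref{thm:main}) and construct a time function. In Section \ref{sec:carleman} we prove a Carleman estimate, and in Section \ref{sec:wp} we deduce uniqueness and existence. The only results quoted in the proof are the basic properties of hyperbolicity cones and the product and $L^2$ theorems of the Weyl calculus, for a single metric.

Several ingredients are borrowed. The weight is, up to scaling, Nishitani's weight for effectively hyperbolic operators \cite{KN,N4}. The cofactor matrix is used in \cite{N3}, and extracting positivity from the imaginary part of a complexified hyperbolic symbol goes back to Leray and G\aa rding. Carleman estimates in space-time, with microlocal time functions, were developed by Kajitani, Wakabayashi and Nishitani \cite{KW,KWN}. Scalar operators with the present geometry are studied in Gevrey classes in \cite{N2}. We have not examined whether Theorem \ref{thm:main} could also be derived from the scalar theory of \cite{KWN}. The simplification here comes from a multiplier that makes the imaginary part of the symbol exactly $-I$ near $x=0$ (Lemma \ref{lem:mult}), and from a product rule for functions of one symbol (Lemma \ref{lem:prod}). Together they remove the need for normal forms, microlocal patching of estimates and G\aa rding inequalities.

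\section{Propagation cone is transversal to $\Sigma$}\label{sec:cone}

Let $\sigma=d\xi\wedge dx$ be the symplectic form, and let $S^\sigma$ denote the $\sigma$-orthogonal of a subspace $S$. We write $\{a,b\}=H_ab=\D_\xi a\cdot\D_xb-\D_xa\cdot\D_\xi b$, so that $\nu=-H_t$. At a characteristic point $\rho$, simple or not, let $\Gamma_\rho$ be the component of $\nu$ in $\{h_\rho\neq0\}$. Since $h_\rho$ is hyperbolic, G\aa rding's theorem \cite{Ga} says that $\Gamma_\rho$ is an open convex cone and
\begin{equation}\label{eq:Ga}
h_\rho(Y-i\theta)\neq0\qquad\text{for real $Y$ and }\theta\in\Gamma_\rho .
\end{equation}
The \emph{propagation cone} is $C(h_\rho)=\{Y\mid\sigma(Y,\theta)\leq0\text{ for all }\theta\in\Gamma_\rho\}$.

\begin{defi}
The Cauchy problem for $\cL$ is \emph{$C^\infty$ well-posed near the origin} if some $T>0$ and some neighborhood $U$ of $0$ have the following property. Whenever $|\bar t|\le T$ and $f\in C_0^\infty(U)$ is zero for $t<\bar t$, the equation $\cL u=f$ has exactly one solution $u\in C^\infty(U)$ that is zero for $t<\bar t$.
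\end{defi}

\begin{theo}\label{thm:main}
Let $L$ be transversally strictly hyperbolic, and suppose that
\begin{equation}\label{eq:trans}
C(h_\rho)\cap T_\rho\Sigma=\{0\}\qquad\text{for all $\rho\in\Sigma$ over }x=0 .
\end{equation}
Then for every matrix $B\in C^\infty(\Omega)$ the Cauchy problem for $L+B$ is $C^\infty$ well-posed near the origin.
\end{theo}

As $\Omega$ may be shrunk, $B$ need only be given near $0$. In \cite[Theorem 2.7]{N3} the same conclusion is obtained when each such $\rho$ admits a hyperplane $H$ with
\begin{equation}\label{eq:hyp}
C(h_\rho)\cap H=\{0\},\qquad H\supset T_\rho\Sigma+\RR H_t\supset H^\sigma .
\end{equation}
This clearly implies \eqref{eq:trans}, so Theorem \ref{thm:main} contains that result. The sufficiency of \eqref{eq:trans} alone is stated as an expectation in \cite[Remark 2.15]{N3}.

We keep the hypotheses of Theorem \ref{thm:main} throughout its proof, and write $\D_\theta$ for the derivative along $\theta$.

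\begin{lem}\label{lem:sign}
Let $\rho\in\Sigma$ and let $Y\notin T_\rho\Sigma$ be a real zero of $h_\rho$. Then $\D_\nu h_\rho(Y)\ne0$, and $\D_\theta h_\rho(Y)/\D_\nu h_\rho(Y)>0$ for all $\theta\in\Gamma_\rho$.
\end{lem}

\begin{proof}
The first claim is strict hyperbolicity. Call the ratio $q(\theta)$. For small $\eps>0$, the equation $h_\rho(Y-i\eps\theta+s\nu)=0$ has a root $s=i\eps q(\theta)+O(\eps^2)$. By \eqref{eq:Ga}, $\im s\geq0$, so $q\geq0$ on $\Gamma_\rho$. Since $q$ is a nonzero linear form and $\Gamma_\rho$ is open, $q>0$ there.
\end{proof}

Let $K=\{(0,\xi)\mid|\xi|=1\}$. The next lemma gives one time function that serves at all characteristic points of $K$.

\begin{lem}\label{lem:time}
There is a real $\varphi\in C^\infty(T^*\Omega\setminus0)$, homogeneous of degree $0$ and compactly supported in $x$, such that $\varphi=0$ on $\Sigma$ and
\[
-H_\varphi(\rho)\in\Gamma_\rho\qquad\text{for all $\rho\in K$ with }h(\rho)=0 .
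\]
\end{lem}

\begin{proof}
Let $\rho\in K\cap\Sigma$. As in \cite[Lemma 1.1.3]{KN}, $\Gamma_\rho$ meets $(T_\rho\Sigma)^\sigma$. Indeed, otherwise some form $\sigma(Y,\cdot)\ne0$ is $\leq0$ on $\Gamma_\rho$ and zero on $(T_\rho\Sigma)^\sigma$, contrary to \eqref{eq:trans}. Now $(T_\rho\Sigma)^\sigma$ is spanned by the Hamilton fields of defining functions of $\Sigma$, which we may take homogeneous of degree $0$. So a linear combination of them has the required property at $\rho$. It keeps this property at nearby points of $\Sigma$, because $\theta\in\Gamma_\rho$ means that $h_\rho$ has no zero on the segment $[\nu,\theta]$. Patch finitely many such functions with nonnegative homogeneous cutoffs, whose derivatives do not contribute on $\Sigma$. By convexity we obtain $\varphi_0$, zero on $\Sigma$, such that $\theta(\rho)=-H_{\varphi_0}(\rho)$ lies in $\Gamma_\rho$ for $\rho\in K\cap\Sigma$.

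Let $K'$ be the set of characteristic points of $K$ at which $\theta(\rho)\notin\Gamma_\rho$. They are simple, and $\D_\theta h/\D_\nu h\leq0$ there. We claim that $\overline{K'}\cap\Sigma=\emptyset$. Suppose that $K'\ni\rho_j\to\rho\in\Sigma$. Take coordinates $(y',y)$ with $\Sigma=\{y=0\}$, and pass to a subsequence with $y_j/|y_j|\to Y$. Taylor's formula in $y$ gives
\[
|y_j|^{-k}h(\rho_j)\to h_\rho(Y),\qquad |y_j|^{1-k}dh(\rho_j)\to dh_\rho(Y).
\]
Thus $h_\rho(Y)=0$, and $(\D_\theta h/\D_\nu h)(\rho_j)$ has a positive limit by Lemma \ref{lem:sign}. This contradiction proves the claim.

Choose a homogeneous cutoff $\vartheta\ge0$ that is $1$ on $\overline{K'}$ and $0$ on $\Sigma$, and put $\varphi=\varphi_0+Ct\vartheta$. On $K$ we have $t=0$, so $-H_\varphi=\theta+C\vartheta\nu$. At characteristic points outside $K'$ this is in $\Gamma_\rho$ by convexity. On the compact set $\overline{K'}$ we have $\D_\nu h\neq0$, so it is in $\Gamma_\rho$ once $C$ is large.
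\end{proof}

\section{Carleman estimate}\label{sec:carleman}

For $\ga\geq1$ put $\la=(\ga^2+|\xi|^2)^{1/2}$ and $\|u\|_\mu=\|(\ga^2+|D|^2)^{\mu/2}u\|$, where $\|\cdot\|$ is the norm of $L^2(\RR^n)$.

\begin{prop}\label{pro:carleman}
Let $\psi\in C^\infty(\RR^n)$ be real, with $d\psi(0)=dt$. There are a neighborhood $V$ of $0$ and an integer $N$ such that, for every $B$ and every $\mu\in\RR$, there are $C,\ga_0$ with
\[
\ga\|e^{-\ga\psi}u\|_\mu\leq C\|e^{-\ga\psi}(L+B)u\|_{\mu+N},\qquad u\in C_0^\infty(V),\ \ \ga\geq\ga_0 .
\]
\end{prop}

\subsection{Symbols}

All symbol estimates are uniform in $\ga$. We write $a\in S^j$ if $|\D_x^\alpha\D_\xi^\beta a|\le C_{\alpha\beta}\la^{j-|\beta|}$, and $a\in S_l(w)$ if
\[
|\D_x^\alpha\D_\xi^\beta a|\leq C_{\alpha\beta}\,w\,\la^{(|\alpha|-|\beta|)/2}\qquad\text{for }|\alpha+\beta|\geq l .
\]
Note that $S^j\subset S_l(\la^{j-l/2})$. The class $S(w)=S_0(w)$ is H\"ormander's class for the metric $g=\la|dx|^2+\la^{-1}|d\xi|^2$, which is slowly varying and temperate, with $g=g^\sigma$. We use the Weyl quantization, $\op(a)\op(b)=\op(a\#b)$. For $g$-continuous temperate weights $w_1,w_2$, the product $\#$ is continuous from $S(w_1)\times S(w_2)$ to $S(w_1w_2)$, and $\op$ is continuous from $S(1)$ to the bounded operators on $L^2$ \cite[Theorems 18.5.4, 18.6.3]{Ho}. The bounds depend only on the structure constants of $g$ and the weights.

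For $0<\eps\leq1$ let $a\#_\eps b(z)=e^{i\eps\sigma(D_z,D_{z'})/2}a(z)b(z')|_{z'=z}$, where $z=(x,\xi)$. This product is conjugate to $\#$ by the dilation $z\mapsto\eps^{1/2}z$, which does not worsen the structure constants. So it is associative and obeys the same bounds, uniformly in $\eps$. Differentiation in $\eps$ gives
\begin{equation}\label{eq:taylor}
a\#_\eps b-ab=\frac1{2i}\int_0^\eps\sum_j\big(\D_{\xi_j}a\,\#_{\eps'}\,\D_{x_j}b-\D_{x_j}a\,\#_{\eps'}\,\D_{\xi_j}b\big)\,d\eps' ,
\end{equation}
where the sum includes $(t,\tau)$. Applying this once or twice to symbols of finite order, we get
\begin{align}
a\in S_1(w_1),\ b\in S_1(w_2)\ &\Longrightarrow\ a\#_\eps b-ab\in S(w_1w_2),\label{eq:c1}\\
a\in S_2(w_1),\ b\in S_2(w_2)\ &\Longrightarrow\ a\#b-ab-\tfrac1{2i}\{a,b\}\in S(w_1w_2).\label{eq:c2}
\end{align}

Multiply $L+B$ by a cutoff in $C_0^\infty(\Omega)$ equal to $1$ near $0$. Then $P=e^{-\ga\psi}(L+B)e^{\ga\psi}$ has Weyl symbol $P_0+B_0$, where
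\[
P_0(x,\xi,\ga)=L(x,\xi-i\ga\psi'(x))\in S^1,\qquad B_0\in S^0 .
\]
Multiply the function $\varphi$ of Lemma \ref{lem:time} by a cutoff in $\ga/\la$ that is $1$ near $0$ and supported in $(-\frac12,\frac12)$. We keep the name $\varphi$. Now $\varphi$ and $\Theta=\{P_0,\varphi\}$ are smooth and homogeneous of degree $0$ in $(\xi,\ga)\ne0$, hence in $S^0$. For an integer $1\le N\leq\ga$ define
\[
\omega=(\varphi^2+N/\la)^{1/2},\qquad \kappa=N/\omega,\qquad P_\kappa=P_0-i\kappa\Theta .
\]
We shall see that conjugation by a weight turns $P$ into $\op(P_\kappa)$, up to a bounded operator. The term $-i\kappa\Theta$ is, to first order, an imaginary shift of the variables along $-H_\varphi$. The identity $\kappa\omega=N$ says that this shift is $N$ times larger than the cost $1/\omega$ of a derivative.

\subsection{Multiplier}

\begin{lem}\label{lem:mult}
There are $\chi\in C_0^\infty(\RR^n)$, with $0\le\chi\le1$ and $\chi=1$ near $0$, and $C_0\ge1$ such that for $\ga\geq C_0N$ there is a matrix symbol $Q$ for which $QP_\kappa$ is scalar and
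\begin{equation}\label{eq:im}
\im(QP_\kappa)=-\chi(x)I .
\end{equation}
Moreover, uniformly in $N$ and $\ga$,
\begin{equation}\label{eq:Q}
\ga Q\in S(1),\qquad NQ\in S_1(\la^{-1/2}),\qquad P_\kappa\in S_1(\la^{1/2}).
\end{equation}
\end{lem}

\begin{proof}
By homogeneity, $P_\kappa=\la\,M\circ J$, where
\[
M(x,\xi,s,r)=P_0(x,\xi,s)-ir\Theta(x,\xi,s),\qquad J(x,\xi)=(x,\xi/\la,\ga/\la,\kappa/\la).
\]
The matrix $M$ does not depend on $N$ or $\ga$. Put $Z=\Sigma\times\{s=r=0\}$ and $\delta=\min(1,\operatorname{dist}(\cdot,Z))$. We work in $s,r\geq0$, near the compact set $\widetilde K=\{x=0,\ |\xi|^2+s^2=1,\ s\ge0,\ r=0\}$.

\emph{Step 1.} We construct near $\widetilde K$, off $Z$, a matrix $Q_0$ and functions $a,b$, bounded below by a positive constant, such that $Q_0M$ is scalar and
\begin{equation}\label{eq:Q0}
-\im(Q_0M)=(sa+rb)I,\qquad |\D^\alpha(Q_0,a,b)|\leq C_\alpha\delta^{-|\alpha|}.
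\end{equation}
These conditions survive a partition of unity, so it suffices to work near one point of $\widetilde K$.

The determinant $p=\det M$ is real for $s=r=0$. Hence $-\im p=sa_0+rb_0$, where
\[
(a_0,b_0)=-\int_0^1(\D_s\im p,\ \D_r\im p)(x,\xi,\eps s,\eps r)\,d\eps .
\]
Each of the following choices makes $Q_0M$ scalar and gives the identity in \eqref{eq:Q0}:
\[
\text{(I)}\ \ Q_0=-i(s+r)M^{\rm co}/p,\ \ a=b=1;\qquad
\text{(II)}\ \ (Q_0,a,b)=e\,(M^{\rm co},a_0,b_0),\ \ e\text{ real}.
\]
Near a point where $p\neq0$, use (I). By Assumption \ref{ass:1}, the other points of $\widetilde K$ are of the form $(\rho,0,0)$ with $\rho\in K$ and $h(\rho)=0$. Put $\theta=-H_\varphi(\rho)\in\Gamma_\rho$. The differential of $M$ at $(\rho,0,0)$ is $(\dot\rho,s,r)\mapsto L'(\rho)(\dot\rho-is\nu-ir\theta)$. By \eqref{eq:det}, the leading Taylor term of $p$ there is
\begin{equation}\label{eq:lead}
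h_\rho(\dot\rho-is\nu-ir\theta).
\end{equation}
If $\rho\notin\Sigma$, then $a_0=\D_\nu h(\rho)$ and $b_0=\D_\theta h(\rho)$ at this point. They are nonzero and have the same sign, so (II) works with $e=\pm1$.

If $\rho\in\Sigma$, take coordinates $(y',y)$ centered at $\rho$ with $\Sigma=\{y=0\}$, and put $Y=(y,s,r)$, so that $|Y|$ is comparable to $\delta$. By \eqref{eq:det} and Assumption \ref{ass:2}, $p$ vanishes to order $k$ along $Z$, and $M^{\rm co},a_0,b_0$ vanish to order $k-1$. Therefore
\[
|Y|^{-k}p\qquad\text{and}\qquad|Y|^{1-k}(M^{\rm co},a_0,b_0)
\]
are smooth in the polar coordinates $(y',|Y|,Y/|Y|)$, up to $|Y|=0$. Any such function satisfies the bounds in \eqref{eq:Q0}. Consider a point with $y'=0$, $|Y|=0$ and unit direction $(\hat y,\hat s,\hat r)$, where $\hat s,\hat r\ge0$. By \eqref{eq:lead}, the value of $|Y|^{-k}p$ there is $h_\rho(\hat y-i\hat s\nu-i\hat r\theta)$.
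\begin{itemize}
\item If this value is nonzero, (I) is smooth in polar coordinates near the point.
\item If it is zero, then $\hat s=\hat r=0$ by \eqref{eq:Ga}, and $h_\rho(\hat y)=0$. The values of $|Y|^{1-k}a_0$ and $|Y|^{1-k}b_0$ are then $\D_\nu h_\rho(\hat y)$ and $\D_\theta h_\rho(\hat y)$. By Lemma \ref{lem:sign}, (II) works near the point with $e=\pm|Y|^{1-k}$.
\end{itemize}
A partition of unity on the compact set of directions completes Step 1.

\emph{Step 2.} On the image of $J$ we have $s>0$ and $r=\kappa/\la\leq(N/\la)^{1/2}\le C_0^{-1/2}$. So for $x$ in a small ball containing $\operatorname{supp}\chi$ and for large $C_0$, we may compose $Q_0,a,b,\delta$ with $J$. We do so without changing notation, and set
\[
Q=\frac{\chi(x)\,Q_0}{\ga a+\kappa b}.
\]
Then \eqref{eq:im} follows from \eqref{eq:Q0}.

Write $F\prec w$ if $|\D_x^\alpha\D_\xi^\beta F|\leq C_{\alpha\beta}w\,\omega^{-|\alpha+\beta|}\la^{-|\beta|}$, uniformly in $N$ and $\ga$. Since $\omega$ is the length of the vector $(\varphi,(N/\la)^{1/2})$, which is bounded in $S^0$, we have $\omega\le C$ and $\omega\prec\omega$. Hence $\kappa\prec\kappa$ and $r\prec r$. Since $\varphi$ vanishes on $Z$,
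\[
\omega=\varphi^2/\omega+\kappa/\la\leq|\varphi|+r\leq C\delta .
\]
So for $j=|\alpha+\beta|\geq1$,
\[
\la^{|\beta|}|\D_x^\alpha\D_\xi^\beta J|\leq C(1+r\omega^{-j})\leq C'\delta\omega^{-j}.
\]
By \eqref{eq:Q0} and the chain rule, $Q_0,a,b\prec1$. Hence $Q\prec(\ga+\kappa)^{-1}$, and also $\kappa\Theta\prec\kappa$. As $\omega^{-1}\leq\la^{1/2}$, the relation $F\prec w$ implies the estimates of both $S(w)$ and $S_1(w\omega^{-1}\la^{-1/2})$. Now \eqref{eq:Q} follows from $\kappa\omega=N$ and $\kappa/\omega\leq\la$.
\end{proof}

By \eqref{eq:c1} and \eqref{eq:Q}, $N(Q\#P_\kappa-QP_\kappa)$ is bounded in $S(1)$. Since the Weyl quantization respects adjoints, \eqref{eq:im} gives, for $v\in\mathcal S(\RR^n)$,
\[
(\chi v,v)=-\im(\op(QP_\kappa)v,v)\leq C\ga^{-1}\|\op(P_\kappa)v\|\,\|v\|+CN^{-1}\|v\|^2 ,
\]
with $C$ independent of $N$ and $\ga$. We now \emph{fix} $N\geq2C$, and obtain
\begin{equation}\label{eq:basic}
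(\chi v,v)\leq C\ga^{-1}\|\op(P_\kappa)v\|\,\|v\|+\tfrac12\|v\|^2 .
\end{equation}
From here on, constants may depend on $N$, $B$ and $\mu$.

\subsection{Weight}

Put $X=(\la/N)^{1/2}\varphi\in S^{1/2}$ and $\lr X=(1+X^2)^{1/2}$. Then $\kappa=(N\la)^{1/2}\lr X^{-1}$. The weight is
\[
W=\la^{\mu+N/2}\big(X+\lr X\big)^{-N},\qquad\text{so that}\quad C^{-1}\la^\mu\leq W\leq C\la^{\mu+N}.
\]
Below, $F$ and $G$ stand for any of the functions $(X+\lr X)^{\pm N}$ and $\lr X^{-1}$. They satisfy $|F^{(j)}|\leq C_jF$ and $F(X)\leq CF(X')(1+|X-X'|)^{2N}$. Moreover
\[
|X(z)-X(z')|\leq Cg_z(z-z')^{1/2}.
\]
If $|\xi-\xi'|\leq\la(\xi)/2$, this is the mean value theorem. Otherwise $|X(z)|+|X(z')|\leq C|\xi-\xi'|^{1/2}\le C'|\xi-\xi'|\la(\xi)^{-1/2}$. Hence $F(X)$ is a $g$-continuous temperate weight, and $F^{(j)}(X)\in S(F(X))$ for all $j$.

Products in $S(w)$ gain nothing in general, but functions of the one symbol $X$ behave better.

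\begin{lem}\label{lem:prod}
If $a\in S^j$ and $b\in S^l$, then
\[
(aF(X))\#(bG(X))-ab\,F(X)G(X)\in S\big(\la^{j+l-1/2}F(X)G(X)\big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:c1}, for $c\in S(w)$ both $a\#_\eps c-ac$ and $c\#_\eps a-ca$ lie in $S(\la^{j-1/2}w)$. By associativity, factors from the classes $S^j$ can therefore be taken out of any product $\#_\eps$, with a relative error $\la^{-1/2}$. This reduces the lemma to $a=b=1$. The terms of the integrand in \eqref{eq:taylor} are then
\[
(X_{\xi_j}F')\#_{\eps'}(X_{x_j}G')-(X_{x_j}F')\#_{\eps'}(X_{\xi_j}G').
\]
Take out the factors $X_{\xi_j}\in S^{-1/2}$ and $X_{x_j}\in S^{1/2}$. Modulo $S(\la^{-1/2}FG)$, what remains is $(X_{\xi_j}X_{x_j}-X_{x_j}X_{\xi_j})\,(F'\#_{\eps'}G')=0$.
\end{proof}

\begin{lem}\label{lem:weight}
For large $\ga$ and $u\in\mathcal S(\RR^n)$ we have
\begin{itemize}
\item[\rm(i)] $\|\op(e)u\|\leq C_e\|\op(W)u\|$ for each $e\in S(W)$;
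\item[\rm(ii)] $\|\op(W)Pu-\op(P_\kappa)\op(W)u\|\leq C\|\op(W)u\|$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{lem:prod}, $\op(W)\op(W^{-1})=1+E$ and $\op(W^{-1})\op(W)=1+E'$, where $E,E'$ have symbols in $S(\la^{-1/2})$. For large $\ga$, $E$ has norm at most $1/2$ on $L^2$, and $E'$ has norm at most $1/2$ for $\|\cdot\|_\mu$. In particular $\op(W)$ is injective on $H^\mu$. Hence
\[
u=\op(W^{-1})(1+E)^{-1}\op(W)u,
\]
since both sides lie in $H^\mu$ and have the same image under $\op(W)$. As $e\#W^{-1}\in S(1)$, this proves (i).

For (ii) we compute modulo $S(W)$. Since $P_0\in S_2(1)$, \eqref{eq:c2} gives $W\#P_0-P_0\#W\equiv-i\{W,P_0\}$. Also
\[
d\log W=-\kappa\,d\varphi+\Big(\mu+\frac N2-\frac{NX}{2\lr X}\Big)\frac{d\la}{\la},
\]
and $\{\la,P_0\}/\la\in S^0$. So $\{W,P_0\}\equiv\kappa\Theta W$. Finally $\kappa\Theta W\equiv(\kappa\Theta)\#W$ by Lemma \ref{lem:prod}, because $\kappa\Theta$ is the product of $\lr X^{-1}$ and a symbol in $S^{1/2}$. Therefore $W\#(P_0+B_0)\equiv P_\kappa\#W$, and (ii) follows from (i).
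\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:carleman}]
Let $V$ be a ball about $0$ on which $\chi=1$ and the coefficients have not been modified. Let $u\in C_0^\infty(V)$ and $v=\op(W)u$. Then $(1-\chi)v=[\op(W),\chi]u$, and this commutator has its symbol in $S(\la^{-1/2}W)$ by \eqref{eq:c1}. Thus $\|(1-\chi)v\|\leq C\ga^{-1/2}\|v\|$ by Lemma \ref{lem:weight}(i). For large $\ga$, \eqref{eq:basic} and Lemma \ref{lem:weight}(ii) now give
\[
\ga\|v\|\leq C\|\op(P_\kappa)v\|\leq C\|\op(W)Pu\|+C'\|v\| ,
\]
and the last term is absorbed. We have $\|u\|_\mu\leq C\|v\|$ by (i) with $e=\la^\mu$, and $\|\op(W)Pu\|\leq C\|Pu\|_{\mu+N}$. Replacing $u$ by $e^{-\ga\psi}u$ finishes the proof.
\end{proof}

\section{Well-posedness}\label{sec:wp}

We now prove Theorem \ref{thm:main}. Put $\cL=L+B$ and $\psi=t+|x|^2$, where $|x|^2$ includes $t^2$. The principal symbol of $\cL^*$ is $L(x,\xi)^*$, which has the same determinant and the same rank as $L(x,\xi)$. Reversing time replaces $\Gamma_\rho$ and $C(h_\rho)$ by their negatives. So $-\cL^*$, with time reversed, satisfies the hypotheses of the theorem too. Proposition \ref{pro:carleman} therefore provides a ball $V$ about $0$ and an integer $N$ such that, for $u,v\in C_0^\infty(V)$, every $\mu$ and large $\ga$,
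\begin{align}
\|e^{-\ga\psi}u\|_\mu&\leq C\|e^{-\ga\psi}\cL u\|_{\mu+N},\label{eq:forward}\\
\|e^{\ga t}v\|_\mu&\leq C\|e^{\ga t}\cL^*v\|_{\mu+N}.\label{eq:backward}
\end{align}
By density, \eqref{eq:forward} holds for all $u\in H^{\mu+N+1}$ with compact support in $V$. Choose $R>0$ and $\chi_1\in C_0^\infty(V)$ with $\chi_1=1$ on $\{|x|\leq R\}$, and set
\[
T=R^2/4,\qquad U=\{t>-2T,\ \psi<2T\}\subset\{|x|<R\}.
\]
Below, $q$ denotes various exponents independent of $\ga$.

\subsection{Uniqueness}

Let $u\in H^{N+1}_{\rm loc}(U)$ satisfy $\cL u=0$ and vanish for $t<-T$. Given $c<c'<2T$, take a smooth $\vartheta$ equal to $1$ on $(-\infty,c]$ and to $0$ on $[c',\infty)$. Then $\vartheta(\psi)u$ has compact support in $U$, and $\cL(\vartheta(\psi)u)$ is supported in $\{\psi\geq c\}$. By \eqref{eq:forward} with $\mu=0$,
\[
\|e^{\ga(c-\psi)}\vartheta(\psi)u\|\leq C\ga^q .
\]
Letting $\ga\to\infty$ gives $u=0$ for $\psi<c$. Since $c<2T$ is arbitrary, $u=0$ in $U$.

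\subsection{Existence}

Let $|\bar t|\leq T$, and let $f\in C_0^\infty(U)$ vanish for $t<\bar t$. Fix an integer $\mu\geq N+1$ and put $\mu'=\mu+N+1$. By \eqref{eq:backward},
\[
|(v,f)|\leq C\|e^{-\ga t}f\|_{\mu'+N}\|e^{\ga t}\cL^*v\|_{-\mu'},\qquad v\in C_0^\infty(V).
\]
For each large integer $\ga$, the Hahn--Banach theorem yields $u_\ga$ with
\begin{equation}\label{eq:uga}
\cL u_\ga=f\ \text{ in }V,\qquad\|e^{-\ga t}u_\ga\|_{\mu'}\leq C\|e^{-\ga t}f\|_{\mu'+N}\leq C'\ga^qe^{-\ga\bar t}.
\end{equation}
The $u_\ga$ need not vanish in the past, but we show that they converge in $U$. The difference $d_\ga=u_{\ga+1}-u_\ga$ satisfies $\cL d_\ga=0$ in $V$ and $\|e^{-\ga t}d_\ga\|_{H^{\mu'}(V)}\leq C\ga^qe^{\ga T}$. Thus $\cL(\chi_1d_\ga)=[\cL,\chi_1]d_\ga$ is supported in $\{|x|\geq R\}$, where $\psi\geq t+4T$. By \eqref{eq:forward},
\[
\|e^{-\ga\psi}\chi_1d_\ga\|_\mu\leq C\ga^qe^{-3\ga T}.
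\]
On $U$ we have $\chi_1=1$ and $\psi<2T$, so $\|d_\ga\|_{H^\mu(U)}\leq C\ga^qe^{-\ga T}$. Hence $u_\ga$ converges in $H^\mu(U)$ to a solution $u$ of $\cL u=f$. By \eqref{eq:uga}, $u_\ga\to0$ in $L^2(U\cap\{t<\bar t-\eps\})$ for every $\eps>0$, so $u$ vanishes for $t<\bar t$. By uniqueness, $u$ does not depend on $\mu$. Therefore $u\in C^\infty(U)$, and Theorem \ref{thm:main} is proved.\qed

\medskip
The argument also gives $\|u\|_{H^\mu(U)}\leq C\|f\|_{H^{\mu+2N+1}}$ for integers $\mu\geq N+1$. Neither $U$ nor $N$ depends on $B\in C^\infty(\Omega)$.

\subsection{Example}

Condition \eqref{eq:trans} is strictly weaker than \eqref{eq:hyp}. Using M\'etivier's matrices \cite{Me}, with $a\in\CC$ and $0<|c|<1$, consider
\[
L=D_t+\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix}D_{x_1}
+(t-cx_1)\begin{pmatrix}0&a&1\\-a&0&0\\1+a^2&0&0\end{pmatrix}D_{x_2}.
\]
Here $h=\tau\big(\tau^2-\xi_1^2-(t-cx_1)^2\xi_2^2\big)$ and $\Sigma=\{\tau=\xi_1=t-cx_1=0\}$, and $L$ is transversally strictly hyperbolic. The vector $\theta=-H_{t-cx_1}=\D_\tau-c\,\D_{\xi_1}$ lies in $\Gamma_\rho\cap(T_\rho\Sigma)^\sigma$. Since $\sigma(\cdot,\theta)$ is negative on $C(h_\rho)\setminus0$ and zero on $T_\rho\Sigma$, condition \eqref{eq:trans} holds. So $L$ is strongly hyperbolic near the origin for every $a$.

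On the other hand, $S=T_\rho\Sigma+\RR H_t=\{d\xi_1=d(t-cx_1)=0\}$ is a symplectic subspace, because $c\neq0$. Condition \eqref{eq:hyp} would place the line $H^\sigma$ in $S\cap S^\sigma=\{0\}$, so it fails.

\end{document}
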